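\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{tikz-cd}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\both}{\mathrlap{\top}\bot}
\newcommand{\inj}{\rightarrowtail}
\newcommand{\sur}{\twoheadrightarrow}
\newcommand{\KGr}[1]{K_{#1}^{\mathrm{Gr}}}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\hocofib}{hocofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\title{A short proof of Grayson's presentation of relative algebraic $K$-theory}
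\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grayson proposed generators and relations for the relative $K$-groups of an exact functor, and Turner proved that they give the classically defined groups. We give a shorter proof, which applies Waldhausen's fibration and approximation theorems directly to Grayson's categories of triples. It assumes neither Grayson's presentation of the absolute $K$-groups nor his long exact sequence, and both follow from it. It also proves Grayson's homotopy pullback conjecture for $K$-theory spaces.
\end{abstract}

\section*{Introduction}

The algebraic $K$-groups $K_n\N$ of an exact category $\N$ are the homotopy groups of a space, or of a connective spectrum, $K\N$. For an exact functor $F: \M \to \N$, the difference between the $K$-groups of $\M$ and those of $\N$ is measured by the relative $K$-groups
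\[ K_n[F] := \pi_n K[F], \qquad K[F] := \hofib(K\M \to K\N), \]
through the long exact sequence
\[ \cdots \to K_{n+1}\M \to K_{n+1}\N \to K_n[F] \to K_n\M \to K_n\N \to \cdots. \]

In \cite{Gra12}, Grayson describes $K_n\N$ by generators and relations, using complexes with two differentials. In \cite{Gra16}, he defines groups $\KGr{n}[F]$ in the same spirit and places them in a long exact sequence of the above form. He also conjectures that a certain square is a homotopy pullback, which would identify these groups with $K_n[F]$. In \cite[Theorem~4.3]{Tur25}, Turner proves that
\[ \KGr{n}[F] \cong K_n[F] \qquad \text{for all } n \geq 0, \]
leaving the conjecture on the square open. K\"ock and Turner use this isomorphism in \cite{KT26} to construct exterior power operations on relative $K$-theory.

Turner defines a map for $n=0$ by writing down paths in the Gillet--Grayson construction, checks the relations, and applies the five lemma. This requires the main theorem of \cite{Gra12}, the exact sequence whose proof takes up most of \cite{Gra16}, and a calculation which follows an explicit loop through the chain of equivalences in \cite{Gra12}.

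In this paper, we prove Turner's theorem for arbitrary exact categories (Theorem~\ref{thm:main}) with none of these ingredients. We compare Grayson's construction for $F$ with the same construction for the identity functor of $\N$, where it is contractible. All comparison maps come from exact functors, so there are no paths to write down and no relations to check. The key step is Proposition~\ref{prop:key}: once the weak equivalences are enlarged, forgetting the binary complex in a triple is a functor with the approximation property. The only results on $K$-theory that we assume are the general theorems recalled in section~1.

The method is a relative version of the one in \cite[Sections~4 and~5]{Gra12}, which Kasprowski and Winges have also carried over to stable $\infty$-categories \cite{KW18}. Proposition~\ref{prop:key} takes the place of \cite[Theorems~4.8 and~5.9]{Gra12}. The elementary Lemma~\ref{lem:euler} and the additivity argument in the proof of Theorem~\ref{thm:fiber} are Grayson's, and the comparison with the identity functor appears on the level of $K_0$ in \cite[Section~3]{Gra16}. We include proofs of all of these.

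The paper is organised as follows. In section~1, we recall the general theorems and Grayson's categories of triples. In section~2, we show that these categories model the homotopy fiber, which contains the case $n=0$. In section~3, we set $\M=0$ and recover Grayson's model of the loop space of $K\N$. In section~4, we deduce the theorem for all $n$ by induction, and then turn to the conjecture.

\section{Constructions and theorems of \texorpdfstring{$K$}{K}-theory}

Exact categories are small, and have a chosen zero object which exact functors preserve. We write $C\N$ for the category of bounded $\mathbb{Z}$-graded chain complexes in $\N$. We write $B\N$ for the category of bounded \emph{binary complexes}, that is, graded objects with two differentials; a morphism is a single graded map commuting with both. Exact sequences in $C\N$ and $B\N$ are defined degreewise.

A binary complex $N$ has a top complex $\top N$ and a bottom complex $\bot N$, and we put $\both N := (\top N, \bot N) \in C\N^2$. We also write $\top M$ and $\bot M$ for the components of a pair $M$ of complexes. The functor $\Delta$ sends a complex to the binary complex, or to the pair, having it as both top and bottom. The underlying graded object of $N$ is $\gr N$, and its Euler characteristic is $\chi N := \sum_i (-1)^i [N_i] \in K_0\N$.

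A complex is \emph{acyclic} if it is spliced together from short exact sequences, and a binary complex is acyclic if its top and bottom are. These objects form exact categories $C^q\N$ and $B^q\N$. Let $\widehat\N$ be the idempotent completion of $\N$, which contains $\N$ as a full exact subcategory closed under extensions \cite[A.9.1]{TT90}. A chain map is a \emph{quasi-isomorphism} if its mapping cone is acyclic in $\widehat\N$. Exact functors preserve quasi-isomorphisms. They are the homology isomorphisms in a suitable abelian category containing $\N$ \cite[Remark~V.2.2.1]{Wei13}, so they have the two-out-of-three property, both for compositions and for maps of short exact sequences. In \cite{Gra16}, all exact categories are assumed to support long exact sequences. In that case acyclicity in $\N$ and in $\widehat\N$ agree and our definition is Grayson's, but we will not need this assumption.

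For an exact category $\A$ with weak equivalences $w$, we write $Kw\A$ for Waldhausen's connective $K$-theory \emph{spectrum}, the cofibrations being the admissible monomorphisms. We omit $w$ when it consists of the isomorphisms. Using spectra instead of spaces does not change the groups $K_n[F]$ for $n \geq 0$. Recall that $K$ preserves finite products and directed unions, and that a natural weak equivalence between exact functors induces a homotopy \cite[Proposition~1.3.1]{Wal85}.

We call $w\A$ \emph{good} if it has a cylinder functor and satisfies the cylinder, saturation and extension axioms of \cite[1.2 and~1.6]{Wal85}. The basic example is $qC\N$, where $q$ denotes the quasi-isomorphisms, with the usual mapping cylinder. We will use the following standard results.

\begin{description}
\item[Additivity] \cite[Theorem~1.4.2 and Proposition~1.3.2]{Wal85}. If $S' \inj S \sur S''$ is a short exact sequence of exact functors, then $KS \simeq KS' + KS''$.

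\item[Fibration] \cite[Theorem~1.6.4]{Wal85}. Let $v \subset w$ be categories of weak equivalences in $\A$, with $w\A$ good. Let $\A_0$ be the full subcategory of objects $A$ such that $0 \to A$ is in $w$. Then $Kv\A_0 \to Kv\A \to Kw\A$ is a homotopy fiber sequence, naturally in $(\A, v, w)$.

\item[Approximation] \cite[Theorem~1.6.7]{Wal85}. Let $S: w\A \to w\B$ be an exact functor between good categories which reflects weak equivalences. Suppose that every map $SA \to L$ in $\B$ factors as $r \circ Sj$, with $j: A \inj A'$ a cofibration and $r: SA' \to L$ a weak equivalence. Then $KS$ is an equivalence.

\item[Cofinality] \cite[1.10.1]{TT90}. Let $w\A$ be good, let $\delta$ be a homomorphism from $K_0w\A$ to an abelian group, and let $\cL$ be the full subcategory of objects $A$ with $\delta[A]=0$. Then $K_nw\cL \to K_nw\A$ is bijective for $n>0$, and is injective with image $\ker\delta$ for $n=0$.

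\item[Strict cofinality] \cite[Proposition~1.5.9]{Wal85}. Let $\A$ be a full exact subcategory of $\B$, closed under extensions. Suppose that for each $X \in \B$ there is some $A \in \A$ with $X \oplus A \in \A$. Then $K\A \to K\B$ is an equivalence.

\item[Gillet--Waldhausen] \cite[Theorem~V.2.2 and Remark~V.2.2.1]{Wei13}. Placing objects in degree $0$ induces an equivalence $K\N \to KqC\N$. On $K_0$, its inverse is $\chi$.
\end{description}

We now recall the construction of \cite[Section~1]{Gra16}. Let $F: \M \to \N$ be an exact functor. An object of $B[F]$ is a triple $(M, N, u)$, where $M \in C\M^2$, $N \in B\N$, and $u: FM \to \both N$ is a pair of quasi-isomorphisms. A morphism to $(M', N', u')$ consists of maps $\varphi: M \to M'$ in $C\M^2$ and $\psi: N \to N'$ in $B\N$ with $u' \circ F\varphi = \both\psi \circ u$. The category $C[F]$ is defined in the same way from $M \in C\M$, $N \in C\N$ and a quasi-isomorphism $u: FM \to N$. Both are exact categories, with componentwise exact sequences. There are componentwise exact functors $\Delta: C[F] \to B[F]$ and $\bot: B[F] \to C[F]$, and $\bot\Delta = 1$.

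We use two categories of weak equivalences $p \subset q$ in $B[F]$ and in $C[F]$:
\begin{itemize}
\item $(\varphi, \psi)$ is in $q$ if $\varphi$ is a quasi-isomorphism;
\item $(\varphi, \psi)$ is in $p$ if, in addition, $\psi$ is an isomorphism.
\end{itemize}
The categories $qB[F]$ and $qC[F]$ are good. Indeed, a map of binary complexes has a mapping cylinder, formed for each differential by the usual formula. Since $F$ and $\both$ commute with mapping cylinders, we obtain a componentwise cylinder functor on triples, which respects both $p$ and $q$. The three axioms for $q$ concern only the first component, where they hold.

We define
\begin{align*}
P[F] &:= \hocofib(KpC[F] \xrightarrow{\Delta} KpB[F]), \\
Q[F] &:= \hocofib(KqC[F] \xrightarrow{\Delta} KqB[F]).
\end{align*}
As $\Delta$ is split by $\bot$, the homotopy groups of these spectra are the cokernels of $\Delta$. The first spectrum is denoted by $K\Omega[F]$ in \cite{Gra16}, and Grayson's relative $K_0$ is
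\[ \KGr{0}[F] := \coker(K_0pC[F] \xrightarrow{\Delta} K_0pB[F]) = \pi_0P[F]. \]

All of these constructions are functors of $[F]$, regarded as an object of the arrow category of exact categories. For two functors $X$ and $Y$ with values in spectra, we write $X \approx Y$ if they are joined by a zigzag of natural transformations, each inducing isomorphisms on $\pi_n$ for all $n \geq 0$.

\section{Grayson's triples model the homotopy fiber}

The morphism $(F, 1): [F] \to [1_\N]$ and the projections to $[\M \to 0]$ and $[\N \to 0]$ give a strictly commutative diagram, natural in $[F]$:
\begin{equation}\label{eq:main}
\begin{tikzcd}
P[F] \arrow[r] \arrow[d]
& Q[F] \arrow[r] \arrow[d]
& Q[\M \to 0] \arrow[d]
& K\M \arrow[l] \arrow[d] \\
P[1_\N] \arrow[r]
& Q[1_\N] \arrow[r]
& Q[\N \to 0]
& K\N. \arrow[l]
\end{tikzcd}
\end{equation}
The horizontal arrows on the left come from $p \subset q$. We have $B[\M \to 0] = C\M^2$ and $C[\M \to 0] = C\M$. In these terms, the arrows in the middle come from the functor $S: (M, N, u) \mapsto M$, and those on the right from $M \mapsto (M, 0)$.

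Let $H_1$, $H_2$ and $H_3$ be the homotopy fibers of the first three columns. We obtain natural maps
\begin{equation}\label{eq:zigzag}
P[F] \xleftarrow{\ a\ } H_1 \xrightarrow{\ b\ } H_2 \xrightarrow{\ c\ } H_3 \xleftarrow{\ d\ } K[F].
\end{equation}

\begin{theorem}\label{thm:fiber}
The maps $a$, $b$ and $d$ are equivalences, and $c$ induces isomorphisms on $\pi_n$ for $n \geq 0$. Hence $P[F] \approx K[F]$, and in particular there is a natural isomorphism $\KGr{0}[F] \cong K_0[F]$.
\end{theorem}

\begin{proof}
Let $D$ stand for either $B$ or $C$. When $D=C$, read $\both N$ as $N$.

\emph{The map $a$.} We show that $P[1_\N]$ is contractible. The projection $D[1_\N] \to D\N$, $(M, N, u) \mapsto N$, has the section $N \mapsto (\both N, N, 1)$, and the natural map
\[ (u, 1): (M, N, u) \to (\both N, N, 1) \]
is in $p$. So the projections induce equivalences $KpD[1_\N] \to KD\N$, and hence an equivalence
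\begin{equation}\label{eq:t}
t: P[1_\N] \to \hocofib(KC\N \xrightarrow{\Delta} KB\N).
\end{equation}
Restrict for the moment to (binary) complexes supported in $[-m, m]$. The functor $\gr$ from these to $\N^{2m+1}$ induces an equivalence on $K$-theory. Indeed, it has a section given by zero differentials, and the other composite is homotopic to the identity by additivity applied to the na\"ive filtration. Since $\gr\Delta = \gr$, the functor $\Delta$ induces an equivalence too. Taking the union over $m$, we see that the target of $t$ is contractible.

\emph{The map $b$.} The fibration theorem gives a natural homotopy fiber sequence
\[ KpD_0[F] \to KpD[F] \to KqD[F], \]
where $D_0[F]$ consists of the triples for which $0 \to M$ is a quasi-isomorphism. For such a triple, $0 \to \both N$ is also a quasi-isomorphism. So $(M, N, u) \mapsto (0, N, 0)$ is a retraction of $D_0[F]$ onto $D[0 \to \N]$, and the natural map
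\[ (0, 1): (0, N, 0) \to (M, N, u) \]
is in $p$. Thus $KpD[0 \to \N] \to KpD_0[F]$ is an equivalence. The same holds with $1_\N$ in place of $F$, so $KpD_0[F] \to KpD_0[1_\N]$ is an equivalence, and
\begin{equation*}
\begin{tikzcd}
KpD[F] \arrow[r] \arrow[d] & KqD[F] \arrow[d] \\
KpD[1_\N] \arrow[r] & KqD[1_\N]
\end{tikzcd}
\end{equation*}
is a homotopy pullback square of spectra. Taking cofibers of $\Delta$, we find that the left square of \eqref{eq:main} is one as well. Hence $b$ is an equivalence.

\emph{The map $d$.} By the Gillet--Waldhausen theorem, $\pi_nQ[\M \to 0]$ is the quotient of $K_n\M \oplus K_n\M$ by the diagonal. The map $x \mapsto (x, 0)$ from $K_n\M$ to this quotient is an isomorphism, with inverse $(x, y) \mapsto x-y$. The same holds for $\N$, so $d$ is an equivalence.

\emph{The map $c$.} The functor $S: qC[F] \to qC\M$ induces an equivalence on $K$-theory, because it has the section $M \mapsto (M, FM, 1)$ and the natural map $(1, u): (M, FM, 1) \to (M, N, u)$ is in $q$. Proposition~\ref{prop:key} below computes the effect of $S$ on $KqB[F]$. Taking cokernels of $\Delta$, we see that $Q[F] \to Q[\M \to 0] \simeq K\M$ induces identifications
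\[ \pi_nQ[F] = K_n\M \quad (n>0), \qquad \pi_0Q[F] = \ker(K_0\M \to K_0\N). \]
For the functor $1_\N$, these say that $\pi_nQ[1_\N] = K_n\N$ for $n>0$ and that $\pi_0Q[1_\N] = 0$. So, for $n \geq 0$, the second and third columns of \eqref{eq:main} both give a short exact sequence
\[ 0 \to \coker(K_{n+1}\M \to K_{n+1}\N) \to \pi_nH_i \to \ker(K_n\M \to K_n\N) \to 0, \]
with $i=2$ and $i=3$ respectively. The map $c$ induces a map between these sequences which is the identity on the outer terms, so $\pi_nc$ is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:key}
The homomorphism
\[ K_nqB[F] \to K_nqC\M^2 = K_n\M \oplus K_n\M \]
induced by $S$ is bijective for $n>0$. For $n=0$ it is injective, with image $\{ (x, y) \mid Fx = Fy \text{ in } K_0\N \}$.
\end{proposition}

The proof uses one fact about Euler characteristics. It is due to Grayson; see the proofs of \cite[Lemma~5.4]{Gra12} and \cite[Lemma~6.3]{Gra16}. We prove it by the kind of monoid argument used in \cite[Lemma~4.1]{Gra16}.

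\begin{lemma}\label{lem:euler}
If $T, T' \in C\N$ and $\chi T = \chi T'$, then there are acyclic complexes $E$ and $E'$ such that $\gr(T \oplus E) \cong \gr(T' \oplus E')$.
\end{lemma}

\begin{proof}
The existence of such $E$ and $E'$ is an equivalence relation on complexes, compatible with direct sums. The classes $\langle T \rangle$ form a commutative monoid $\Gamma$, in which acyclic complexes vanish and $\langle T \rangle$ depends only on $\gr T$. Write $A[i]$ for an object $A$ of $\N$ placed in degree $i$, so that $\langle T \rangle = \sum_i \langle T_i[i] \rangle$. The acyclic complex $A \xrightarrow{1} A$ shows that $\langle A[i+1] \rangle + \langle A[i] \rangle = 0$. Hence $\Gamma$ is a group and
\[ \langle T \rangle = \sum_i (-1)^i \langle T_i[0] \rangle. \]
Applied to short exact sequences, this formula shows that $[A] \mapsto \langle A[0] \rangle$ defines a homomorphism $K_0\N \to \Gamma$. By the same formula, it sends $\chi T$ to $\langle T \rangle$. So $\chi T = \chi T'$ implies $\langle T \rangle = \langle T' \rangle$.
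\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Define $\delta: K_0qC\M^2 \to K_0\N$ by
\[ \delta[M] := \chi(F\top M) - \chi(F\bot M), \]
and let $\cL \subset C\M^2$ be the full subcategory of pairs with $\delta[M]=0$. It is closed under extensions and mapping cylinders, so $q\cL$ is good. The functor $S$ takes values in $\cL$, since the top and bottom of a binary complex have the same Euler characteristic. By cofinality, it suffices to show that $S: qB[F] \to q\cL$ induces an equivalence on $K$-theory. We apply the approximation theorem. By the definition of $q$, the functor $S$ reflects weak equivalences.

Let $(M, N, u)$ be an object of $B[F]$ and let $f: M \to L$ be a map in $\cL$. Factor $f$ through its mapping cylinder as
\[ M \xrightarrow{\ j\ } M' \xrightarrow{\ r\ } L. \]
Here $r$ is a quasi-isomorphism, and $j$ is a degreewise split admissible monomorphism whose cokernel $T$ satisfies $\delta[T] = \delta[L] - \delta[M] = 0$. We must lift $j$ to a cofibration of $B[F]$ with source $(M, N, u)$. Pushing out along $u$ in $C\N^2$ gives a map of degreewise split exact sequences
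\begin{equation*}
\begin{tikzcd}
FM \arrow[r, rightarrowtail, "Fj"] \arrow[d, "u"]
& FM' \arrow[r, twoheadrightarrow] \arrow[d, "v"]
& FT \arrow[d, equal] \\
\both N \arrow[r, rightarrowtail]
& Y \arrow[r, twoheadrightarrow]
& FT,
\end{tikzcd}
\end{equation*}
and $v$ is a quasi-isomorphism because $u$ is.

Since $\delta[T]=0$, Lemma~\ref{lem:euler} provides a pair $E$ of acyclic complexes such that both components of $FT \oplus E$ are isomorphic, as graded objects, to one graded object $V$. The sequence
\[ \both N \inj Y \oplus E \sur FT \oplus E \]
is degreewise split. So each component of $Y \oplus E$ is isomorphic to $\gr N \oplus V$ as a graded object, in such a way that the map from $\gr N$ becomes the inclusion $k$ of the first summand. Transporting the two differentials to $\gr N \oplus V$ gives a binary complex $N'$ with $\both N' \cong Y \oplus E$. As $k$ commutes with both differentials, it is an admissible monomorphism $N \inj N'$ in $B\N$. Let $u'$ be the quasi-isomorphism
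\[ FM' \xrightarrow{\ v\ } Y \inj Y \oplus E \cong \both N'. \]
Then $(j, k): (M, N, u) \to (M', N', u')$ is a morphism of $B[F]$ lifting $j$. It is a cofibration, since the induced map on cokernels $FT \to \both(N'/N) \cong FT \oplus E$ is a quasi-isomorphism. Thus $f = r \circ S(j, k)$ is the required factorisation.
\end{proof}

\section{Compatibility with the absolute case}

In \cite{Gra12}, Grayson models the loop space of $K\N$ by
\[ K\Omega\N := \hocofib(KC^q\N \xrightarrow{\Delta} KB^q\N). \]
We need this for the passage to higher $K$-groups, and we obtain it as the case $\M=0$ of Theorem~\ref{thm:fiber}.

\begin{lemma}\label{lem:absolute}
We have $K\Omega\N \approx \Omega K\N$ as functors of $\N$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:fiber} gives $P[0 \to \N] \approx K[0 \to \N] = \Omega K\N$. For $D \in \{B, C\}$, the category $D[0 \to \N]$ consists of the (binary) complexes in $\N$ which are acyclic in $\widehat\N$, and $p$ consists of its isomorphisms. It therefore suffices to show that the inclusion $D^q\N \subset D[0 \to \N]$ induces an equivalence on $K$-theory. Under the standing assumption of \cite{Gra16}, this inclusion is an equality and we are done.

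For general $\N$ we use strict cofinality. A short exact sequence of acyclic complexes in $\widehat\N$ induces short exact sequences of cycles, so $D^q\N$ is closed under extensions in $D[0 \to \N]$. Let $N \in C\N$ be acyclic in $\widehat\N$, with exact sequences $Z_i \inj N_i \sur Z_{i-1}$. By upward induction on $i$, we find $G_i \in \N$ with $Z_i \oplus G_i \in \N$. If $Z_i=0$, take $G_i := 0$. Otherwise choose $W \in \widehat\N$ with $Z_i \oplus W \in \N$, and put $G_i := N_i \oplus W \oplus G_{i-1}$. This lies in $\N$, being an extension of $Z_{i-1} \oplus G_{i-1}$ by $Z_i \oplus W$, and so does $Z_i \oplus G_i \cong N_i \oplus (Z_i \oplus W) \oplus G_{i-1}$.

Let $E(N)$ be the direct sum of the complexes $G_i \xrightarrow{1} G_i$, placed in degrees $i+1$ and $i$. Then $E(N)$ and $N \oplus E(N)$ have their cycles in $\N$, so they lie in $C^q\N$. For a binary complex $N$, we add $\Delta(E(\top N) \oplus E(\bot N))$ instead.
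\end{proof}

\section{The higher relative \texorpdfstring{$K$}{K}-groups}

Write $C^qF: C^q\M \to C^q\N$ and $B^qF: B^q\M \to B^q\N$ for the exact functors induced by $F$. These operations can be iterated. The following definition is that of \cite[Section~2]{Gra16} and \cite[Section~4]{Tur25}, with the iterated cokernel over a split $n$-cube written out.

\begin{definition}
The group $\KGr{n}[F]$ is the quotient of $\KGr{0}[(B^q)^nF]$ by the images of the $n$ homomorphisms
\[ \Delta: \KGr{0}[(B^q)^{i-1}C^q(B^q)^{n-i}F] \to \KGr{0}[(B^q)^nF], \qquad 1 \leq i \leq n. \]
\end{definition}

For $\KGr{n+1}[F]$, we may divide by the first $n$ images and then by the last one. This gives
\begin{equation}\label{eq:recursion}
\KGr{n+1}[F] = \coker(\KGr{n}[C^qF] \xrightarrow{\Delta} \KGr{n}[B^qF]).
\end{equation}

\begin{theorem}\label{thm:main}
For every exact functor $F: \M \to \N$ between exact categories and every $n \geq 0$, there is an isomorphism
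\[ \KGr{n}[F] \cong K_n[F], \]
natural in $[F]$.
\end{theorem}

\begin{proof}
We use induction on $n$, for all $F$ at once. The case $n=0$ is part of Theorem~\ref{thm:fiber}. Given the case $n$, we have natural isomorphisms
\begin{align*}
\KGr{n+1}[F]
&\cong \coker(K_n[C^qF] \xrightarrow{\Delta} K_n[B^qF]) \\
&\cong \pi_n \hocofib(K[C^qF] \xrightarrow{\Delta} K[B^qF]) \\
&\cong \pi_n \hofib(K\Omega\M \to K\Omega\N) \\
&\cong \pi_n \hofib(\Omega K\M \to \Omega K\N) \\
&\cong K_{n+1}[F].
\end{align*}
The first comes from \eqref{eq:recursion} and the inductive hypothesis. The second holds because $\Delta: [C^qF] \to [B^qF]$ is split by $\bot$, and the third because homotopy fibers and cofibers of spectra commute. The fourth is the five lemma, applied to each natural transformation in the zigzag of Lemma~\ref{lem:absolute}; it involves only the groups $\pi_n$ and $\pi_{n+1}$.
\end{proof}

\begin{remark}
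For $\M=0$, Theorem~\ref{thm:main} together with the proof of Lemma~\ref{lem:absolute} gives the presentation of $K_{n+1}\N$ in \cite{Gra12}. Grayson's exact sequence \cite[Theorem~1.7 and Corollary~2.3]{Gra16} is obtained by applying $\KGr{n}$ to
\[ [0 \to \M] \to [0 \to \N] \to [F] \to [\M \to 0] \to [\N \to 0]. \]
By naturality, Theorem~\ref{thm:main} identifies it with the exact sequence of the homotopy fiber, which reproves its exactness.
\end{remark}

We finish with \cite[Conjecture~1.6]{Gra16}. In our notation, it says that
\begin{equation}\label{eq:conjecture}
\begin{tikzcd}[column sep=small]
P[F] \arrow[r] \arrow[d]
& \hocofib(KC\N \xrightarrow{\Delta} KB\N) \arrow[d, "{(\both, 1)}"] \\
Q[\M \to 0] \arrow[r]
& Q[\N \to 0]
\end{tikzcd}
\end{equation}
is a homotopy pullback square. The arrows leaving $P[F]$ send a triple $(M, N, u)$ to $N$ and to $M$, and the maps $u$ provide the homotopy which makes the square commute.

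In \cite[Section~4]{Tur25} the conjecture is stated for spaces, with homotopy fibers of $\bot$ in place of homotopy cofibers of $\Delta$. Since $\bot\Delta=1$, the canonical map $\hofib(\bot) \to \hocofib(\Delta)$ is an equivalence at each corner. All the functors involved, and the maps $u$, are compatible with both $\bot$ and $\Delta$. So that version is the first assertion of the following proposition.

\begin{proposition}
The square \eqref{eq:conjecture} is a homotopy pullback of underlying infinite loop spaces. It is a homotopy pullback of spectra if and only if $K_0\M \to K_0\N$ is surjective.
\end{proposition}

\begin{proof}
The first and third columns of \eqref{eq:main} form a strictly commutative square
\begin{equation*}
\begin{tikzcd}
P[F] \arrow[r] \arrow[d] & P[1_\N] \arrow[d] \\
Q[\M \to 0] \arrow[r] & Q[\N \to 0].
\end{tikzcd}
\end{equation*}
Its top arrow, followed by the equivalence $t$ of \eqref{eq:t}, is the top arrow of \eqref{eq:conjecture}. The maps $u$ in the triples for $1_\N$ give a homotopy from its right arrow to $(\both, 1) \circ t$. The restriction of this homotopy to $P[F]$ is the homotopy in \eqref{eq:conjecture}, so the two squares are equivalent.

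Since $P[1_\N]$ is contractible, the homotopy pullback is equivalent to $H_3 \simeq K[F]$, and the map to it from $P[F]$ is $c \circ b \circ a^{-1}$ in the notation of \eqref{eq:zigzag}. By Theorem~\ref{thm:fiber}, this is an isomorphism on $\pi_n$ for $n \geq 0$, which proves the first assertion. The second follows because $P[F]$ is connective, while the only negative homotopy group of $K[F]$ that can be nonzero is $\pi_{-1}K[F] = \coker(K_0\M \to K_0\N)$.
\end{proof}

Turner shows in \cite[Proposition~4.4]{Tur25} that the explicit map $\Phi: \KGr{0}[F] \to K_0[F]$ of that paper is the one induced by \eqref{eq:conjecture}. The isomorphism of Theorem~\ref{thm:fiber} therefore coincides with $\Phi$, although nothing above depends on this.

\end{document}
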